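# The Onsager–Machlup Functional in an Arbitrary Norm, and the Dependence of MAP State Paths on the Norm

Claude

*Autonomous unpublished manuscript*

## Abstract

The maximum *a posteriori* (MAP) state path of a stochastic differential equation is defined by comparing the probabilities of small balls, so it presupposes a norm on paths. For the familiar norms the comparison always yields the same Onsager–Machlup functional. We determine what happens in an arbitrary norm, for nonlinear systems with additive, possibly degenerate noise and unknown parameters.

The norm acts only through the mean Lévy area of the Wiener process conditioned on its small balls. A fictitious density exists for all systems in our class if and only if this mean area converges as a measure in time. The density is then given by the classical functional plus the curl of the drift integrated against the limiting measure. Every antisymmetric matrix-valued measure arises from some norm, so this classification is complete.

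The classical formula therefore holds in every reflection-invariant norm, with no condition on the small-ball rate, and we identify exactly which symmetry groups force it. Without symmetry, the MAP estimate can change when a Hölder norm, or the supremum norm, is replaced by an equivalent norm.

## Notation

- $\mathcal C$ is the space of continuous $w\colon[0,1]\to\mathbb R^n$ with $w(0)=0$. Its Cameron–Martin subspace is $\mathcal W$, with $\|h\|^2=\int_0^1|\dot h|^2dt$.
- $\mathcal X=\mathbb R^k\times\mathcal C$, $k\ge0$, has the uniform topology. On $\mathcal H=\mathbb R^k\times\mathcal W$ we put $\|(v,h)\|^2=|v|^2+\|h\|^2$, and $\|\cdot\|=\infty$ off $\mathcal H$.
- $\gamma$ is the product of the standard normal law on $\mathbb R^k$ and the Wiener measure.
- $N_\beta(u,w)=\max(|u|,\|w\|_\beta)$. Here $\|\cdot\|_\beta$ is the $\beta$-Hölder norm for $0<\beta<\frac12$, and $\|\cdot\|_0=\|\cdot\|_\infty$.
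- $\boldsymbol A:\boldsymbol B=\operatorname{tr}(\boldsymbol A^{\mathsf T}\boldsymbol B)$.
- $\mathcal A$ is the space of finite measures on $[0,1]$ with values in the antisymmetric $n\times n$ matrices. We write $\langle\boldsymbol M,a\rangle=\int\boldsymbol M:da$. Weak\* convergence and $\|a\|_{\rm TV}$ refer to duality with continuous $\boldsymbol M$.
- $\mathcal P_l$ is the partition of $[0,1]$ into $3^l$ equal intervals. For such a *triadic* interval $I$, $I^-$ is its left endpoint and $w_I$ is the increment of $w$ over it.
- $C$ and $c$ are positive constants that may change from line to line.

# 1 Introduction

This paper concerns the extent to which the most probable path of a diffusion is a property of the diffusion alone. We review earlier work in Section 1.1 and state the contributions in Section 1.2.

## 1.1 A brief survey of the related literature

Dutra (2014) defines the joint MAP state-path and parameter estimator as the maximizer of a *fictitious density*, the normalized limit of the probabilities of small balls. He computes this density in a supremum norm and notes that many other norms give the same result.

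That observation rests on a long line of work. The supremum norm is classical (Stratonovich, 1971; Ikeda and Watanabe, 1981). Shepp and Zeitouni (1992, 1993) and Capitaine (1995) treated further classes of norms under structural hypotheses. Lyons and Zeitouni (1999) handled certain Hölder-like norms of exponent above $1/3$ by controlling the conditioned Lévy area. Recent work on degenerate systems assumes invariance under coordinate reflections, control of the $L^4$ norm and a small-ball exponent below $4$ (Wu, Chao and Duan, 2026, following Liu and Gao, 2024). All of these results are sufficient conditions for the classical formula.

Some condition is needed. Sugita (1989) showed that the skeleton of the Lévy area depends on the topology of the Wiener space. Bogachev (1998) showed that the conditional exponential moment of a quadratic functional converges for every measurable seminorm only if its second derivative is nuclear. These are the closest antecedents of our examples. They concern quadratic functionals, and do not describe the densities of nonlinear systems. Area corrections also occur in Wong–Zakai approximations (McShane, 1972).

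For multiplicative noise, Huang, Zhang and Zimmer (2026) obtain different actions from two state-dependent tubes, which coincide when the noise is additive. The stronger notion of mode in which the centre of the ball is optimized is due to Dashti et al. (2013). Lambley (2023) established it for continuous reweightings of Gaussian measures. The Girsanov density of a non-gradient drift is not continuous.

## 1.2 Purpose and contributions

Our purpose is to replace the sufficient conditions by a classification. The contributions are:

- a necessary and sufficient condition on the norm for the existence of fictitious densities, with their formula, in Theorem 2.4;
- the realization of every functional allowed by that formula, in Theorem 3.1;
- the characterization of the symmetry groups and the systems for which the classical formula is forced, in Corollaries 3.3 and 3.4;
- an asymptotic formula for every norm equivalent to the supremum norm or a Hölder norm, and the failure of the classical formula among those norms, in Theorems 3.1 and 3.5.

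## 1.3 Outline

Section 2 derives the fictitious density. Section 3 studies which norms lead to which densities. Section 4 gives examples and Section 5 concludes. Standard results are collected in Appendix A.

# 2 MAP estimation in an arbitrary norm

We define the systems, the norms and their mean areas in Section 2.1. The main theorem is stated and proved in Section 2.2.

## 2.1 Foundations

The noisy state $X\in\mathbb R^n$ and the clean state $Z\in\mathbb R^q$ start at zero and satisfy

$$dX_t=[f(t,X_t,Z_t,U)+\boldsymbol M(t)X_t]\,dt+dW_t,\qquad dZ_t=g(t,X_t,Z_t,U)\,dt. \tag{2.1}$$

The vector $U\in\mathbb R^k$ holds the unknown parameters. Unknown initial states are covered by subtracting them from the states and appending them to $U$. A constant invertible diffusion matrix and a general time horizon are covered by linear changes of variables.

**Assumption 2.1** (prior, dynamics and measurements).

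a. $U$ is independent of $W$ and has a continuous density $\pi$ with compact support $\mathbb S$.

b. $f$, $g$ and $\nabla_{\rm x}f$ are continuous on $[0,1]\times\mathbb R^n\times\mathbb R^q\times\mathbb S$. The functions $f,g$ are Lipschitz in $(x,z)$, uniformly in $(t,u)$.

c. For some $\alpha\in(0,1]$, $\nabla_{\rm x}f$ is $\alpha$-Hölder in $(t,x,z)$, uniformly in $u$, and
$$|f(t,x,z,u)-f(s,x,z,u)|\le C|t-s|^{(1+\alpha)/2}(1+|x|+|z|).$$

d. $\boldsymbol M$ is continuous and antisymmetric.

e. The likelihood $\psi\colon\mathcal X\to[0,\infty)$ of the observation $Y=y$ is bounded and continuous, and $\mathrm E\psi(U,X)>0$.

The term $\boldsymbol M(t)X_t$ is a rotation whose rate need only be continuous. Such terms will serve to test the norm. The likelihood may depend on $Z$, which is a continuous function of $(U,X)$. We put $\Psi=\pi\psi/\mathrm E\psi(U,X)$.

**Definition 2.2** (admissible norm). A norm $N\colon\mathcal X\to[0,\infty]$, which may take the value $\infty$, is *admissible* if it is lower semicontinuous, $N(u,w)\ge c|u|$, and every ball $\mathbb B_\epsilon=\{N\le\epsilon\}$, $\epsilon>0$, has positive $\gamma$-measure.

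This includes the supremum, $L^p$, Hölder, Sobolev and variation norms, in the ranges where their small balls have positive probability. Write $\mu_\epsilon=\gamma(\,\cdot\mid\mathbb B_\epsilon)$, and $\mathrm E_\epsilon$ for its expectation. Let $V(\epsilon)$ be the measure of $\mathbb B_\epsilon$ under the product of the Lebesgue and Wiener measures. The fictitious density is the limit, as $\epsilon\downarrow0$, of

$$\rho_\epsilon(\xi)=\frac{P\big((U,X)\in\xi+\mathbb B_\epsilon\mid Y=y\big)}{V(\epsilon)},\qquad\xi\in\mathcal X.$$

**Definition 2.3** (mean area). Let $\boldsymbol A(t)=\frac12\int_0^t(dw\,w^{\mathsf T}-w\,dw^{\mathsf T})$ be the Lévy area. The *mean area* $a_\epsilon\in\mathcal A$ is defined by

$$\langle\boldsymbol M,a_\epsilon\rangle=\mathrm E_\epsilon\int_0^1\boldsymbol M:d\boldsymbol A .$$

The norm *has area* $a$ if $a_\epsilon\to a$ weak\* as $\epsilon\downarrow0$.

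By the Itô isometry the right-hand side is at most $C\gamma(\mathbb B_\epsilon)^{-1/2}\|\boldsymbol M\|_{L^2}$. Hence $a_\epsilon$ is well defined and absolutely continuous. It depends on the norm and not on the system.

## 2.2 The fictitious density

For $u\in\mathbb S$ and $x\in\mathcal C$, let $z$ solve $\dot z=g(t,x,z,u)$ with $z(0)=0$, and write

$$f_t=f(t,x(t),z(t),u),\qquad f'_t=\nabla_{\rm x}f(t,x(t),z(t),u),\qquad b_t=f_t+\boldsymbol M(t)x(t).$$

For $a\in\mathcal A$ and $x\in\mathcal W$ define

$$J_a(u,x)=-\frac12\int_0^1|\dot x-b_t|^2dt-\frac12\int_0^1\operatorname{tr}f'_t\,dt+\langle f'+\boldsymbol M,\,a\rangle. \tag{2.2}$$

Set $p_a=\Psi e^{J_a}$ on $\mathbb S\times\mathcal W$, and $p_a=0$ elsewhere. The classical Onsager–Machlup functional is $J_0$. The last term of (2.2) involves only the antisymmetric part of the drift Jacobian, that is, its curl.

**Theorem 2.4** (classification of fictitious densities). *For an admissible norm $N$, the following are equivalent.*

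*a. $\rho_\epsilon(0)$ has a finite limit for every pure rotation, meaning $f=0$, $g=0$, $\psi=1$ and $\pi(0)>0$.*

*b. $N$ has an area $a\in\mathcal A$.*

*c. $\rho_\epsilon(\xi)$ has a finite limit for every system satisfying Assumption 2.1 and every $\xi\in\mathcal X$.*

*When they hold, for every such system,*

$$\lim_{\epsilon\downarrow0}\rho_\epsilon(\xi)=p_a(\xi)\quad\text{for all }\xi\in\mathcal X,\qquad\lim_{\epsilon\downarrow0}\,\sup_{\mathcal X}\rho_\epsilon=\max_{\mathcal X}p_a>0. \tag{2.3}$$

*Moreover, if $\epsilon_j\downarrow0$ and $\rho_{\epsilon_j}(\xi_j)/\sup\rho_{\epsilon_j}\to1$, then a subsequence of $\xi_j$ converges in $N$ to a maximizer of $p_a$.*

We prove the theorem at the end of the section, after five lemmas. The first combines Anderson's inequality with the transport inequality of Talagrand (1996). Its proof adapts the Prékopa–Leindler argument of Maurey (1991) and Bobkov and Ledoux (2000) to a translated convex set. It bounds exponential moments on any translate of a ball by first moments on the centred ball.

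**Lemma 2.5** (transport to a translated ball). *Let $\mathbb K\subset\mathcal X$ be closed, convex and symmetric, with $\gamma(\mathbb K)>0$. Let $\mu=\gamma(\,\cdot\mid\mathbb K)$ and $\xi\in\mathcal X$.*

*a. For every probability $\nu$ on $\xi+\mathbb K$ with finite relative entropy, there is a coupling $(\omega,\omega')$ of $\mu$ and $\nu$ with*
$$\tfrac12\mathrm E\|\omega'-\omega\|^2\le\operatorname{Ent}(\nu|\gamma)+\ln\gamma(\mathbb K).$$

*b. Let $F\colon\mathcal X\to[-\infty,\infty)$ be Borel and $G\in L^1(\mu)$. Suppose that for $\mu$-almost every $\omega$,*
$$F(\omega+h)\le G(\omega)+\tfrac12\|h\|^2\quad\text{for all }h\in\mathcal H\text{ with }\omega+h\in\xi+\mathbb K.$$
*Then $\int_{\xi+\mathbb K}e^Fd\gamma\le\gamma(\mathbb K)\exp\int G\,d\mu$.*

*Proof.* We first prove (a) for the standard Gaussian measure in finite dimension. Let $F,G$ be bounded and continuous, with $F(x)\le G(y)+\frac12|x-y|^2$ for all $x,y$. Take $t\in(0,1)$ and $s=t/(1-t)$. If $x\in\xi+\mathbb K$ and $y\in\mathbb K-s\xi$, then $tx+(1-t)y\in\mathbb K$, and

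$$|tx+(1-t)y|^2=t|x|^2+(1-t)|y|^2-t(1-t)|x-y|^2 .$$

The Prékopa–Leindler inequality therefore gives

$$\gamma(\mathbb K)\ge\Big(\int_{\xi+\mathbb K}e^{(1-t)F}d\gamma\Big)^t\Big(\int_{\mathbb K-s\xi}e^{-tG}d\gamma\Big)^{1-t}.$$

By translation, Jensen's inequality and the symmetry of $\mu$, the last integral is at least

$$\gamma(\mathbb K)\exp\Big(-t\int G(y-s\xi)\,d\mu(y)-\tfrac12s^2|\xi|^2\Big).$$

Take logarithms, divide by $t$ and let $t\downarrow0$. This yields $\ln\int_{\xi+\mathbb K}e^Fd\gamma\le\ln\gamma(\mathbb K)+\int G\,d\mu$. The entropy inequality then gives

$$\int F\,d\nu-\int G\,d\mu\le\operatorname{Ent}(\nu|\gamma)+\ln\gamma(\mathbb K),$$

and Kantorovich duality gives (a).

Next let $\mathbb K\subset\mathcal X$ be compact. Let $\Pi_m$ keep $u$ and interpolate $w$ linearly on $\mathcal P_m$. Apply the finite-dimensional result to $\Pi_m\mathbb K$, $\Pi_m\xi$ and the image of $\nu$, whose entropy is no larger than that of $\nu$. By compactness, $\Pi_m^{-1}\Pi_m\mathbb K$ decreases to $\mathbb K$. Its measure thus tends to $\gamma(\mathbb K)$, and the marginals of the couplings converge weakly to $\mu$ and $\nu$. The couplings are tight and $\|\cdot\|$ is lower semicontinuous on $\mathcal X$, so any weak limit satisfies (a).

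For general $\mathbb K$, choose increasing compact symmetric convex sets $\mathbb C_j$ with $\gamma(\mathbb C_j)\to1$ and $\nu(\xi+\mathbb C_j)\to1$. Apply (a) to $\mathbb K\cap\mathbb C_j$ and to $\nu$ conditioned on $\xi+\mathbb C_j$. The entropies and the marginals converge, and we pass to the limit in the same way.

For (b), let $Z_r$ be the $\gamma$-integral of $e^F$ over $(\xi+\mathbb K)\cap\{|F|\le r\}$. If $Z_r>0$, let $\nu$ have density $e^F/Z_r$ on that set. The coupling from (a) gives

$$\int F\,d\nu\le\int G\,d\mu+\Big(\int F\,d\nu-\ln Z_r\Big)+\ln\gamma(\mathbb K).$$

Cancel $\int F\,d\nu$ and let $r\to\infty$. □

**Lemma 2.6** (compactness). *An admissible norm is finite on $\mathcal H$, and weakly convergent sequences in $\mathcal H$ converge in it.*

*Proof.* The Cameron–Martin formula and Jensen's inequality give $\gamma(h+\mathbb B_\epsilon)\ge e^{-\|h\|^2/2}\gamma(\mathbb B_\epsilon)$. Only finitely many such translates with bounded $\|h\|$ can be disjoint, so bounded subsets of $\mathcal H$ are totally bounded for $N$. Applied to the segment $[0,h]$, this shows that $N(h)<\infty$. A weakly convergent sequence converges uniformly. By lower semicontinuity, each of its $N$-Cauchy subsequences converges in $N$ to the same limit. □

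For $I=[s,t]$, define the Itô integral and its recentred version

$$\boldsymbol W_I=\int_s^tdw(r)\,(w(r)-w(s))^{\mathsf T},\qquad\boldsymbol B_I=\boldsymbol W_I+\tfrac12|I|\boldsymbol I-a_\epsilon(I).$$

If $I\ne[0,1]$ is triadic with parent $\hat I$, put $d_I=w(I^-)-w(\hat I^-)$. For every triadic $I$,

$$w(I^-)=\sum_{I'\supseteq I,\ I'\ne[0,1]}d_{I'}, \tag{2.4}$$

where the sum is over triadic intervals. Below, "tends to zero" means that all moments under $\mu_\epsilon$ tend to zero as $\epsilon\downarrow0$, and $\|\cdot\|_{(p)}$ is the norm of $L^p(\mu_\epsilon)$.

**Lemma 2.7** (conditional moments). *For every admissible norm the following hold, with constants independent of $\epsilon$ and of the norm.*

*a. For $\varphi\in L^2$, $\|\int\varphi\cdot dw\|_{(p)}\le C\sqrt p\,\|\varphi\|_{L^2}$. Both $\int\varphi\cdot dw$ and $\|w\|_\infty$ tend to zero.*

*b. For $Q=\int\boldsymbol M:d\boldsymbol A$, both $Q-\mathrm E_\epsilon Q$ and the norm $\|DQ\|$ of its Malliavin derivative tend to zero.*

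*c. Each $\boldsymbol B_I$ tends to zero, and $\big\|\sum_{I\in\mathcal P_l}|\boldsymbol B_I|\big\|_{(p)}\le C_p(l+1)$.*

*Proof.* (a) Apply Lemma 2.5b with $\xi=0$, $F=\int\varphi\cdot dw$ and $G=F+\frac12\|\varphi\|_{L^2}^2$. By symmetry $\mathrm E_\epsilon F=0$, so $\mathrm E_\epsilon e^F\le\exp(\frac12\|\varphi\|^2_{L^2})$. This gives the moment bound.

By Kolmogorov's criterion, the $\mu_\epsilon$ with $\epsilon\le1$ are tight and $\|w\|_\infty$ has uniformly bounded moments. A weak limit as $\epsilon\downarrow0$ is carried by every closed set $\mathbb B_\delta$, hence by $\{0\}$. So $\|w\|_\infty$ tends to zero. The same follows for Wiener integrals of step functions, and then for all $\varphi$ by the moment bound.

(b) Let $Q$ belong to the second chaos, with $|Q^\circ(h)|\le\lambda\|h\|^2$ in the notation of Lemma A.1. For $|t|\le1/(4\lambda)$,

$$tQ(w+h)-\tfrac12\|h\|^2\le tQ(w)+t^2\|DQ(w)\|^2 .$$

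Lemma 2.5b gives

$$\ln\mathrm E_\epsilon e^{t(Q-\mathrm E_\epsilon Q)}\le t^2\,\mathrm E_\epsilon\|DQ\|^2 . \tag{2.5}$$

For $Q=\int\boldsymbol M:d\boldsymbol A=\int\boldsymbol Mw\cdot dw$, the time derivative of $DQ$ at $s$ is $\boldsymbol M(s)w(s)+\int_s^1\boldsymbol M^{\mathsf T}dw$. By (a) and dominated convergence, $\|DQ\|$ tends to zero. Now use (2.5) with both signs of $t$.

(c) Let $\boldsymbol A_I$ be the antisymmetric part of $\boldsymbol W_I$, for $I=[s,t]$. Itô's formula gives

$$\boldsymbol B_I=\tfrac12w_Iw_I^{\mathsf T}+(\boldsymbol A_I-\mathrm E_\epsilon\boldsymbol A_I)-\tfrac12\mathrm E_\epsilon\big[w_Iw(s)^{\mathsf T}-w(s)w_I^{\mathsf T}\big]. \tag{2.6}$$

For an entry of $\boldsymbol A_I$ we may take $\lambda=|I|$. The nonzero components of the time derivative of its Malliavin derivative have the form $\pm\frac12(2w^j(r)-w^j(s)-w^j(t))$, $r\in I$. So its $\mathrm E_\epsilon\|DQ\|^2$ is at most $C|I|^2$ and tends to zero. By (a) and (2.5), the first two terms of (2.6) have $L^p$ norm at most $C_p|I|$, and all three terms tend to zero.

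It remains to sum the third term over $\mathcal P_l$. Fix components $i,j$ and a triadic $I'$ of level between $1$ and $l$. For suitable deterministic signs, (a) and the Cauchy–Schwarz inequality give

$$\sum_{I\in\mathcal P_l,\,I\subseteq I'}\big|\mathrm E_\epsilon w_I^i\,d_{I'}^j\big|=\mathrm E_\epsilon\Big[d^j_{I'}\sum_{I\in\mathcal P_l,\,I\subseteq I'}\pm w_I^i\Big]\le C|I'|.$$

The $I'$ of any one level thus contribute at most $C$. By (2.4), the total is at most $Cl$. □

Girsanov's theorem (Lemma A.2) shows that the posterior has density $\Psi e^F$ with respect to the product of the Lebesgue and Wiener measures, where

$$F(u,x)=\lim_{l\to\infty}\sum_{I\in\mathcal P_l}f_{I^-}\cdot x_I+Q(x)-\frac12\int_0^1|b_t|^2dt. \tag{2.7}$$

Here $Q$ is the version of $\int\boldsymbol M:d\boldsymbol A$ given by Lemma A.1. We set $F=-\infty$ if $u\notin\mathbb S$ or if the sums have no finite limit. Under the Wiener measure $\mathrm E|f_t-f_s|^2\le C|t-s|$. The sums therefore converge to the Itô integral at a geometric rate in $L^2$, and so almost surely.

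The next lemma uses the compensated Riemann sums of rough path theory (Lyons, 1998; Gubinelli, 2004). Its error term must be linear in $\|h\|$, so that the energy can absorb it.

**Lemma 2.8** (expansion of the Girsanov exponent). *There are functions $R_\epsilon(w)\ge0$, tending to zero, such that for $\mu_\epsilon$-almost every $w$ and all $(u,h)\in\mathbb S\times\mathcal W$,*

$$\big|F(u,w+h)-\tfrac12\|h\|^2-J_{a_\epsilon}(u,h)\big|\le C(1+\|h\|)R_\epsilon(w).$$

*The constant depends on the system and on an upper bound for $\|a_\epsilon\|_{\rm TV}$. That bound is not needed if $\nabla_{\rm x}f$ is symmetric.*

*Proof.* Evaluate $z,f_t,f_t',b_t$ along $x=w+h$, and put $\kappa=1+\|h\|+\|w\|_\infty$. By Grönwall's inequality, $x,z,\dot z,f_t$ and $b_t$ are bounded by $C\kappa$. Define

$$T_l=\sum_{I\in\mathcal P_l}\big(f_{I^-}\cdot w_I+f'_{I^-}:\boldsymbol B_I\big),\qquad e_l=\max_{I\in\mathcal P_l}|w_I|,\qquad\tau_l=e_l+3^{-l/2}.$$

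Chen's relation reads $\boldsymbol B_{\hat I}=\sum_I(\boldsymbol B_I+w_Id_I^{\mathsf T})$, summed over the three children of $\hat I$. Writing $r=I^-$ and $s=\hat I^-$, we obtain

$$T_l-T_{l-1}=\sum_{I\in\mathcal P_l}\big[(f_r-f_s-f'_sd_I)\cdot w_I+(f'_r-f'_s):\boldsymbol B_I\big].$$

Assumption 2.1 gives

$$|f_r-f_s-f'_sd_I|\le C\big(\kappa\tau_l^{1+\alpha}+|h(r)-h(s)|\big),\qquad|f'_r-f'_s|\le C\kappa\tau_l^\alpha .$$

Also $\sum_I|h(r)-h(s)|\le3\|h\|$ and $3^l\tau_l^{1+\alpha}\ge1$. With $T_{-1}=0$ it follows, for all $l\ge0$, that

$$|T_l-T_{l-1}|\le C\kappa\,r_l,\qquad r_l=\tau_l^\alpha\Big(3^l\tau_le_l+\sum_{I\in\mathcal P_l}|\boldsymbol B_I|\Big).$$

Lemma 2.7a gives $\|\tau_l\|_{(p)}\le C_p(l+1)^{1/2}3^{-l/2}$. With Lemma 2.7c, this gives $\|r_l\|_{(p)}\le C_p(l+1)^23^{-l\alpha/2}$. Each $r_l$ tends to zero, and hence so does $\sum_lr_l$. In particular $T_l$ converges, with $|\lim T_l|\le C\kappa\sum_lr_l$.

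We now identify the limit. Under $\gamma$, the $\boldsymbol W_I$ with $I\in\mathcal P_l$ are independent and centred, with $L^2$ norm $O(3^{-l})$. By the Borel–Cantelli lemma, almost surely $\sum_{I\in\mathcal P_l}|\boldsymbol W_I|$ is bounded in $l$, and $\sum_{I\in\mathcal P_l,I\subseteq I'}\boldsymbol W_I\to0$ for every triadic $I'$.

For such $w$, approximation by step functions shows that $\sum_{I\in\mathcal P_l}\varphi(I^-):\boldsymbol W_I\to0$ for every continuous $\varphi$. This applies to $\varphi=f'$ for all $(u,h)$ at once. Consequently

$$\lim_l\sum_{I\in\mathcal P_l}f_{I^-}\cdot x_I=\int f_t\cdot\dot h\,dt+\lim_lT_l-\frac12\int\operatorname{tr}f'_t\,dt+\langle f',a_\epsilon\rangle .$$

For the rotation term, $Q(w+h)=Q(w)+\langle DQ(w),h\rangle+\int\boldsymbol Mh\cdot\dot h\,dt$ and $\mathrm E_\epsilon Q=\langle\boldsymbol M,a_\epsilon\rangle$.

Finally, evaluating along $h$ instead of $w+h$ changes $f_t$ and $b_t$ by at most $C\|w\|_\infty$, and $f'_t$ by at most $C\|w\|_\infty^\alpha$. Substitution in (2.7) proves the claim with

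$$R_\epsilon=(1+\|w\|_\infty)\Big(\sum_lr_l+\|w\|_\infty+\|w\|_\infty^\alpha+|Q-\mathrm E_\epsilon Q|+\|DQ\|\Big).$$

The total variation was used only for the term $\langle f',a_\epsilon\rangle$, which vanishes when $f'$ is symmetric. □

**Lemma 2.9** (limits along a sequence of radii). *Let $\epsilon_j\downarrow0$. Suppose either that $a_{\epsilon_j}\to a$ weak\*, or that $\nabla_{\rm x}f$ is symmetric and $a=0$. Put $\tilde\rho_j=\rho_{\epsilon_j}\exp(-\langle\boldsymbol M,a_{\epsilon_j}-a\rangle)$.*

*a. $\liminf\tilde\rho_j(\xi)\ge p_a(\xi)$ for every $\xi$.*

*b. If $\tilde\rho_j(\xi_j)\to\rho\in(0,\infty]$, then a subsequence of $\xi_j$ converges in $N$ to a point $\xi\in\mathcal H$ with $\rho\le p_a(\xi)$.*

*In particular, $\tilde\rho_j\to p_a$ pointwise.*

*Proof.* Put

$$J^j=J_{a_{\epsilon_j}}-\langle\boldsymbol M,a_{\epsilon_j}-a\rangle=J_a+\langle f',a_{\epsilon_j}-a\rangle .$$

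In the first case $\|a_{\epsilon_j}\|_{\rm TV}$ is bounded, by the Banach–Steinhaus theorem. In the second case $J^j=J_a$. In both cases Lemma 2.8 holds with a fixed constant, and $J^j-J_a$ is uniformly bounded. This difference also tends to zero along weakly convergent sequences $(u_j,h_j)$, because $f'$ then converges uniformly.

Since $|u|\le C\epsilon$ on $\mathbb B_\epsilon$, the normal density of $u$ is constant there up to a factor $1+o(1)$. After translating $u$ by the $u$-coordinate of the centre, we may therefore use $\gamma$ in both the numerator and the denominator of $\rho_\epsilon$. The error is uniform in the centre.

(a) We may assume that $\xi=(u_0,h)\in\mathcal H$ and $\Psi(\xi)>0$, so that $u_0$ is interior to $\mathbb S$. By the Cameron–Martin formula, $\tilde\rho_j(\xi)$ is $1+o(1)$ times the $\mu_{\epsilon_j}$-expectation of

$$\Psi(u_0+u,h+w)\exp\Big(F(u_0+u,h+w)-\tfrac12\|h\|^2-\int\dot h\cdot dw-\langle\boldsymbol M,a_{\epsilon_j}-a\rangle\Big).$$

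By Lemmas 2.7a and 2.8, this nonnegative quantity converges in probability to $p_a(\xi)$. This proves (a).

(b) Grönwall's inequality gives $\|h\|\le C(1+\|\dot h-b\|_{L^2})$, with $b$ evaluated along $h$. Hence

$$J^j(u,h)\le C-c_0\|h\|^2 \tag{2.8}$$

for some $c_0\in(0,\frac12)$. Fix $\delta\in(0,c_0)$ and let $\ell=\ln(\Psi+\delta)$, which is bounded and continuous. Bounded subsets of $\mathcal W$ are relatively compact in $\mathcal C$. There is therefore a bounded nondecreasing function $\varpi$, with $\varpi(0+)=0$, such that

$$|\ell(u,w+h)-\ell(u,h)|\le(1+\|h\|)\,\varpi(\|w\|_\infty)\quad\text{for all }(u,h)\in\mathbb S\times\mathcal W .$$

Put $R'_j=CR_{\epsilon_j}+\varpi(\|w\|_\infty)$. Lemma 2.8 and Young's inequality give

$$(\ell+F)(u,w+h)-\langle\boldsymbol M,a_{\epsilon_j}-a\rangle-\tfrac12\|h\|^2\le(\ell+J^j)(u,h)+\delta\|h\|^2+R'_j+\frac{(R'_j)^2}{4\delta}. \tag{2.9}$$

Write $\xi_j=(v_j,x_j)$. Suppose that $(u',w)\in\mathbb B_{\epsilon_j}$ and $(u,w+h)\in\xi_j+\mathbb B_{\epsilon_j}$. Then $N(0,w)\le\epsilon_j+N(u',0)\le C\epsilon_j$, and so $N((u,h)-\xi_j)\le C\epsilon_j$.

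Apply Lemma 2.5b on $(0,x_j)+\mathbb B_{\epsilon_j}$ to the function $(u,x)\mapsto(\ell+F)(v_j+u,x)$, using (2.9). Since $R'_j$ tends to zero, we get

$$\ln\tilde\rho_j(\xi_j)\le o(1)+\sup\big\{(\ell+J^j)(u,h)+\delta\|h\|^2:\ (u,h)\in\mathbb S\times\mathcal W,\ N((u,h)-\xi_j)\le C\epsilon_j\big\}.$$

Choose $(u_j,h_j)$ within $1/j$ of the supremum. This sequence is bounded, by (2.8) and $\rho>0$. Along a subsequence it converges weakly to some $\xi=(u,h)$, and $N(\xi_j-\xi)\to0$ by Lemma 2.6.

Along this subsequence $b_t$ and $f'_t$ converge uniformly. Also, $-(\frac12-\delta)\|\cdot\|^2$ is weakly upper semicontinuous. Therefore

$$\ln\rho\le\ln(\Psi(\xi)+\delta)+J_a(\xi)+\delta\|h\|^2 .$$

Repeat the argument inside this subsequence with any smaller $\delta$. The limit point is again $\xi$, since it is the $N$-limit of $\xi_j$. Letting $\delta\downarrow0$ proves (b). Pointwise convergence follows from (a) and from (b) applied to constant sequences. □

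*Proof of Theorem 2.4.* For a pure rotation, Lemma 2.9 applies to every sequence of radii and gives

$$\rho_\epsilon(0)=(\pi(0)+o(1))\exp\langle\boldsymbol M,a_\epsilon\rangle. \tag{2.10}$$

If (a) holds, using both $\boldsymbol M$ and $-\boldsymbol M$ shows that $\langle\boldsymbol M,a_\epsilon\rangle$ has a finite limit for every continuous antisymmetric $\boldsymbol M$. The Banach–Steinhaus and Riesz theorems give (b).

If (b) holds, Lemma 2.9 gives the first limit in (2.3), and hence (c). Clearly (c) implies (a).

The function $p_a$ is not identically zero, because $\{\Psi>0\}$ is open and $\mathcal H$ is dense. Lemma 2.9a gives $\liminf\sup\rho_\epsilon\ge\sup p_a>0$. Lemma 2.9b, applied to asymptotically maximizing centres, gives the reverse inequality, the existence of a maximizer and the last assertion. □

**Remark 2.10** (normalization). The factor in (2.10) cannot in general be absorbed into $V(\epsilon)$. If a parameter switches the rotation on and off, it appears in the ratio of the probabilities of two balls of a single system.

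# 3 The areas of norms

In Section 3.1 we construct norms with any prescribed area and draw the consequences for symmetric norms. In Section 3.2 we treat norms equivalent to the classical ones.

## 3.1 Norms with prescribed area

**Theorem 3.1** (realization). *Every $a\in\mathcal A$ is the area of an admissible norm $N\ge cN_0$. If $a$ has a bounded density and $0<\beta<\frac12$, then $N$ can be chosen equivalent to the Hölder norm $N_\beta$.*

We split each level of a Lévy–Ciesielski expansion into two parts that turn in opposite directions, and constrain one part more than the other.

Let $I\in\mathcal P_l$ have children $I_1,I_2,I_3$. Put $g_i=3^{(l+1)/2}w_{I_i}$ and

$$\zeta_I=(\zeta_I^1,\zeta_I^2)=\Big(\frac{g_1-g_3}{\sqrt2},\ \frac{g_1-2g_2+g_3}{\sqrt6}\Big)\in\mathbb R^{2n}.$$

Under $\gamma$, the vectors $u$, $w(1)$ and $\zeta_I$ are independent and standard normal, and

$$w(t)=tw(1)+\sum_I\big(\zeta_I^1\phi_I(t)+\zeta_I^2\chi_I(t)\big). \tag{3.1}$$

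The functions $\phi_I,\chi_I$ are continuous, vanish outside $I$ and are linear on each child. At the two interior nodes, $3^{(l+1)/2}\phi_I$ takes the values $(1,1)/\sqrt2$ and $3^{(l+1)/2}\chi_I$ takes the values $(1,-1)/\sqrt6$. Hence

$$\chi_I\,d\phi_I-\phi_I\,d\chi_I=\frac{|I|}{3\sqrt3}\,\lambda_I, \tag{3.2}$$

where $\lambda_I$ is the uniform probability on the middle third of $I$.

Choose $\beta\in[0,\frac12)$, an integer $l'\ge l$ for each $l$, and antisymmetric matrices $\boldsymbol K_I$ of operator norm at most one. With $\boldsymbol C_I=(\boldsymbol I+\boldsymbol K_I^2)^{1/2}$, the matrix

$$\boldsymbol S_I=\begin{pmatrix}\boldsymbol C_I&-\boldsymbol K_I\\ \boldsymbol K_I&-\boldsymbol C_I\end{pmatrix}$$

is symmetric, has trace zero and squares to the identity. So $\boldsymbol P_I^\pm=\frac12(\boldsymbol I\pm\boldsymbol S_I)$ are complementary orthogonal projections of rank $n$. With $c_l=3^{-l(1/2-\beta)}$, define

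$$N(u,w)=\max\Big(|u|,\ |w(1)|,\ \sup_{l,\,I\in\mathcal P_l}c_l|\boldsymbol P_I^+\zeta_I|,\ \sup_{l,\,I\in\mathcal P_l}c_{l'}|\boldsymbol P_I^-\zeta_I|\Big). \tag{3.3}$$

For a standard normal $G\in\mathbb R^n$, let $\sigma(r)=\frac1n\mathrm E\big[|G|^2\,\big|\,|G|\le r\big]$. This function increases from $0$ to $1$. Write $\sigma_l=\sigma(\epsilon/c_l)$.

**Lemma 3.2** (exact mean area). *The norm (3.3) is admissible, satisfies $N\le CN_\beta$, and has*

$$a_\epsilon=\frac1{6\sqrt3}\sum_{l\ge0}(\sigma_{l'}-\sigma_l)\sum_{I\in\mathcal P_l}|I|\,\boldsymbol K_I\lambda_I. \tag{3.4}$$

*Proof.* The norm is a supremum of continuous seminorms that separate points, and $c_l|\zeta_I|\le C\|w\|_\beta$. It is therefore admissible, by Lemma A.3.

Its balls are product sets in the coordinates $u$, $w(1)$, $\boldsymbol P_I^\pm\zeta_I$. Under $\mu_\epsilon$ these coordinates stay independent and centred, and $\zeta_I$ has covariance $\sigma_l\boldsymbol P_I^++\sigma_{l'}\boldsymbol P_I^-$. Thus

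$$\mathrm E_\epsilon\,\zeta_I^1(\zeta_I^2)^{\mathsf T}=\tfrac12(\sigma_{l'}-\sigma_l)\boldsymbol K_I.$$

Insert a partial sum of (3.1), over complete levels, into the definition of $\boldsymbol A$. Terms from different blocks have mean zero, and the symmetric matrices $\mathrm E_\epsilon\zeta_I^i(\zeta_I^i)^{\mathsf T}$ contribute nothing. By (3.2), the mean is the corresponding partial sum of (3.4).

The areas of these piecewise linear interpolations converge to $\boldsymbol A(t)$ in $L^2(\gamma)$, hence in $L^1(\mu_\epsilon)$. The series (3.4) converges in total variation because $\sum_l(1-\sigma_l)<\infty$. □

*Proof of Theorem 3.1.* Suppose we have weights $\vartheta_l\ge0$ with

$$\sum_{l:\ l\le m<l'}\vartheta_l\to1\quad\text{as }m\to\infty. \tag{3.5}$$

Suppose also that we have absolutely continuous measures $a^l\to a$ weak\*, with $\|a^l\|_{\rm TV}\le\|a\|_{\rm TV}$, such that $\boldsymbol K_I=6\sqrt3\,\vartheta_l\,a^l(I)/|I|$ has operator norm at most one for $I\in\mathcal P_l$. Then (3.4) becomes

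$$a_\epsilon=\sum_l\vartheta_l(\sigma_{l'}-\sigma_l)\,\tilde a^l,\qquad\tilde a^l=\sum_{I\in\mathcal P_l}a^l(I)\lambda_I .$$

The $\tilde a^l$ are bounded and converge weak\* to $a$. Their coefficients are nonnegative, and each tends to zero with $\epsilon$. The sum of the coefficients is

$$\sum_m(\sigma_{m+1}-\sigma_m)\sum_{l:\ l\le m<l'}\vartheta_l .$$

This tends to one by (3.5), since each difference $\sigma_{m+1}-\sigma_m\ge0$ tends to zero while their total $1-\sigma_0$ tends to one. Hence $a_\epsilon\to a$.

If $a$ has a bounded density, take $a^l=a$, $l'=l+L$ and $\vartheta_l=1/L$, with $L$ large. This works for every $\beta\in[0,\frac12)$. For $\beta>0$, the resulting norm is equivalent to $N_\beta$ by Lemma A.4.

For general $a$, take $\beta=2/5$, $l'=2l$, $\vartheta_0=0$ and $\vartheta_l=1/(l\ln2)$. Let $a^l=0$ for small $l$. For larger $l$, let $a^l$ be the average of $a$ over the cells of $\mathcal P_{m(l)}$, where $m(l)\to\infty$ slowly enough for the bound on $\boldsymbol K_I$ to hold. Since $c_{2l}=3^{-l(1/2-3/10)}$, Lemma A.4 gives $N\ge cN_{3/10}\ge cN_0$. □

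For a subgroup $\Gamma\subset O(n)$, call $N$ *$\Gamma$-invariant* if for each $\boldsymbol R\in\Gamma$ there is an orthogonal $\boldsymbol R'$ with $N(\boldsymbol R'u,\boldsymbol Rw)=N(u,w)$ for all $(u,w)$.

**Corollary 3.3** (symmetries that force the classical formula). *Every $\Gamma$-invariant admissible norm gives the classical density $p_0$ for every system if and only if no nonzero antisymmetric matrix commutes with $\Gamma$. This holds, in particular, for the group of coordinate reflections and for the group of coordinate permutations.*

*Proof.* Invariance gives $a_\epsilon=\boldsymbol Ra_\epsilon\boldsymbol R^{\mathsf T}$ for $\boldsymbol R\in\Gamma$. Under the stated condition $a_\epsilon=0$, and Theorem 2.4 applies. Conversely, let $\boldsymbol K\ne0$ be antisymmetric and commute with $\Gamma$. The norm constructed for $a=\boldsymbol K\,dt$ is $\Gamma$-invariant, and $p_a\neq p_0$ for the rotation $\boldsymbol M=\boldsymbol K$. For the two groups named, every commuting matrix is symmetric. □

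Invariance under the rotations $SO(n)$ thus suffices for $n\ge3$, but not for $n=2$.

**Corollary 3.4** (systems that do not see the norm). *For a given system, the densities obtained from all norms having an area are proportional if and only if the antisymmetric part of $t\mapsto f'_t$ is the same for all $(u,x)\in\mathcal H$ with $\Psi(u,x)>0$.*

*Proof.* By Theorems 2.4 and 3.1, proportionality means that $\langle f',a\rangle$ is independent of $(u,x)$ on that set for every $a\in\mathcal A$. □

## 3.2 Norms equivalent to the supremum or a Hölder norm

**Theorem 3.5** (equivalent norms).

*a. Let $N$ be admissible and equivalent to $N_\beta$, where $0\le\beta<\frac12$. Then $\sup_{\epsilon\le1}\|a_\epsilon\|_{\rm TV}<\infty$. For every system and every $\xi$,*
$$\rho_\epsilon(\xi)=p_{a_\epsilon}(\xi)+o(1).$$

*b. Let $a\in\mathcal A$ have a bounded density, and let $\delta>0$. There is a norm equivalent to $N_0$ for which every weak\* limit point $\tilde a$ of $a_\epsilon$ satisfies $\|\tilde a-a\|_{\rm TV}\le\delta$.*

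*c. For $n\ge2$, there is a norm equivalent to $N_0$ that has no area.*

*Proof.* (a) Choose $m$ with $3^m$ comparable to $\epsilon^{-2/(1-2\beta)}$. By Lemma A.3, $\gamma(\mathbb B_\epsilon)\ge\exp(-C3^m)$. For continuous antisymmetric $\boldsymbol M$ with $|\boldsymbol M|\le1$, (2.4) gives

$$\int\boldsymbol Mw\cdot dw=Q_1+\sum_{l=1}^m\sum_{I\in\mathcal P_l}d_I\cdot\int_I\boldsymbol M^{\mathsf T}dw,\qquad Q_1=\sum_{I\in\mathcal P_m}\int_I\boldsymbol M\,(w-w(I^-))\cdot dw .$$

Under $\gamma$, the terms of $Q_1$ are independent elements of the second chaos with $L^2$ norm at most $C3^{-m}$. Lemma A.1 gives $\int\exp(c3^mQ_1)\,d\gamma\le2^{3^m}$. By Jensen's inequality,

$$c3^m\,\mathrm E_\epsilon Q_1\le3^m\ln2-\ln\gamma(\mathbb B_\epsilon),$$

so $\mathrm E_\epsilon Q_1\le C$.

On $\mathbb B_\epsilon$ we have $|d_I|\le C\epsilon3^{-l\beta}$ for $I\in\mathcal P_l$. By Lemma 2.7a, the double sum has mean at most $C\epsilon\sum_{l\le m}3^{l(1/2-\beta)}\le C$. This proves the total variation bound. Every sequence of radii now has a subsequence along which $a_\epsilon$ converges, and Lemma 2.9 gives the formula.

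(b) Let $N'$ be the norm (3.3) with $\beta=0$, $l'=l+L$ and area $a$. Denote its balls and mean areas by $\mathbb B'_\eta$ and $a'_\eta$. For $\Lambda\ge1$ put

$$N=\max(\Lambda N',N_0),\qquad\eta=\epsilon/\Lambda .$$

Then $N$ is equivalent to $N_0$, and $\mathbb B_\epsilon=\mathbb B'_\eta\cap\{N_0\le\epsilon\}$. The constants below do not depend on $\Lambda$.

The Gaussian correlation inequality (Lemma A.5) and Lemma A.3 give $\gamma(\mathbb B_\epsilon)\ge\gamma(\mathbb B'_\eta)e^{-C/\epsilon^2}$. By Lemma 2.5a, the two conditioned laws can be coupled so that their paths $w$ and $w+h$ satisfy $\mathrm E\|h\|^2\le C\epsilon^{-2}$.

On $\mathbb B'_\eta$, the increment over a child of $I$ is $\frac13w_I+O(\eta)$. So all triadic increments of both paths are at most $C\eta$.

Let $\boldsymbol\Delta_I(w)$ be the antisymmetric part of $\sum_{i<j}w_{I_j}w_{I_i}^{\mathsf T}$. Chen's relation gives $\boldsymbol A_{I'}=\sum_{I\subseteq I'}\boldsymbol\Delta_I$ in $L^2(\gamma)$, summed by levels. We have

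$$\mathrm E\sum_{I\in\mathcal P_l}|\boldsymbol\Delta_I(w+h)-\boldsymbol\Delta_I(w)|\le C\min\big(\eta^23^l,\ \epsilon^{-1}3^{-l/2}\big).$$

The first bound comes from the size of the increments. The second comes from the Cauchy–Schwarz inequality, Lemma 2.7a and $\sum_{I\in\mathcal P_{l+1}}|h_I|^2\le3^{-l}\|h\|^2$.

The sum of these minima over $l$ is at most $C(\eta/\epsilon)^{2/3}=C\Lambda^{-2/3}$. For a fixed $I'$ and either norm, the mean area of $I'$ differs from the mean of $\boldsymbol A_{I'}$ by $o(1)$, by Lemma 2.7a. Hence, for each fixed $m$,

$$\limsup_{\epsilon\downarrow0}\sum_{I'\in\mathcal P_m}|a_\epsilon(I')-a'_{\epsilon/\Lambda}(I')|\le C\Lambda^{-2/3}. \tag{3.6}$$

Both families are bounded in total variation, so continuous test functions may be approximated uniformly by step functions. This gives $\|\tilde a-a\|_{\rm TV}\le C\Lambda^{-2/3}$. Take $\Lambda$ large.

(c) Use the same construction with $L=1$ and $\boldsymbol K_I=s_l\boldsymbol K$ for $I\in\mathcal P_l$. Here $\boldsymbol K\ne0$ is fixed, and the signs $s_l$ alternate on blocks of levels whose lengths tend to infinity. For $\eta=3^{-m/2}$ we have $\sigma_l=\sigma(3^{(l-m)/2})$. Taking $m$ at the centres of the blocks, (3.4) shows that $a'_\eta([0,1])$ has both limit points $\pm\boldsymbol K/(6\sqrt3)$. For large $\Lambda$, (3.6) prevents $a_\epsilon([0,1])$ from converging. □

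# 4 Example applications

The first example shows where the classical estimator is safe. The other two, in which $\boldsymbol M=0$ and $\psi=1$, show the norm changing the estimate.

## 4.1 Oscillators with a single noisy state

If $n=1$, then $\mathcal A=\{0\}$. Every admissible norm therefore gives the classical density, whatever the number of clean states and parameters. This covers the Duffing and Holmes–Rand oscillators of Dutra (2014, Chap. 4), once the drifts and priors are cut off to satisfy Assumption 2.1.

## 4.2 A shear flow

Take $n=2$, $k=0$ and $f(x)=(0,\,1-\cos x_1)$. The classical MAP path is $x=0$. For any $r\in\mathbb R$, Theorem 3.1 gives a norm equivalent to the $\frac14$-Hölder norm whose area has entry $a^{(21)}=r\,dt$. In that norm,

$$J_a(x)=-\frac12\int_0^1\big(\dot x_1^2+(\dot x_2-1+\cos x_1)^2\big)dt+r\int_0^1\sin x_1\,dt .$$

The MAP paths satisfy $\ddot x_1=-r\cos x_1$. For $r\ne0$, the classical path is not even a critical point.

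## 4.3 An unknown rotation rate

Take $n=2$, $k=1$ and $f=u\boldsymbol Ex$, where $\boldsymbol E$ is the rotation by a right angle. Let $\pi(u)=\frac34(1-u^2)_+$. The classical joint MAP estimate is $(0,0)$. For $a=\frac r2\boldsymbol E\,dt$,

$$p_a(u,x)=\pi(u)\,e^{ru}\exp\Big(-\frac12\int_0^1|\dot x-u\boldsymbol Ex|^2dt\Big).$$

Given $u^*\in(-1,1)$, the choice $r=2u^*/(1-(u^*)^2)$ makes $(u^*,0)$ the unique maximizer. So every parameter value of positive prior density is the MAP estimate for some norm equivalent to a given Hölder norm.

Now apply Theorem 3.5 and Lemma 2.9 along subsequences. For any neighbourhood of $(u^*,0)$, they give a norm equivalent to the supremum norm whose asymptotically most probable small balls are eventually centred in that neighbourhood.

# 5 Conclusions

## 5.1 Conclusions

The norms that give a fictitious density to every system (2.1) produce exactly the functionals $J_a$, $a\in\mathcal A$. The energy and divergence terms belong to the system. The coefficient of the curl term belongs to the norm. That coefficient vanishes for the usual norms because of their reflection symmetry, and the topology of path space does not determine it.

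## 5.2 Future work

Two limitations remain. First, the necessity in Theorem 2.4 uses rotations whose rates are merely continuous. If only smooth drifts are tested, norms with unbounded $\|a_\epsilon\|_{\rm TV}$ might give further functionals. Theorem 3.5a excludes this for norms equivalent to the supremum or a Hölder norm. Second, among norms equivalent to the supremum norm we have realized areas to any accuracy, but not exactly.

# Appendix A. Collected theorems

**Lemma A.1** (second chaos; Janson, 1997, Chap. 6). *An element $Q$ of the second Wiener chaos has a Borel version such that, for almost every $w$ and all $h\in\mathcal W$,*
$$Q(w+h)=Q(w)+\langle DQ(w),h\rangle+Q^\circ(h),$$
*where $Q^\circ$ is the bounded quadratic form of its kernel. For $Q\neq0$, $\int\exp(c|Q|/\|Q\|_{L^2(\gamma)})\,d\gamma\le2$, with $c$ universal.*

The version is obtained from the diagonal expansion $Q=\sum_i\lambda_i(G_i^2-1)$, in which the $G_i$ are orthonormal Wiener integrals.

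**Lemma A.2** (Girsanov–Beneš; Karatzas and Shreve, 1991, Cor. 3.5.16). *Let $b_t(x)$ be an adapted drift that is Lipschitz in $x$ for the supremum norm, with $|b_t(x)|\le C(1+\sup_{s\le t}|x(s)|)$. The law of the solution of $dX=b_t(X)\,dt+dW$, $X_0=0$, has density $\exp(\int b\cdot dx-\frac12\int|b|^2dt)$ with respect to the Wiener measure.*

**Lemma A.3** (small balls; classical for $\beta=0$, and Baldi and Roynette, 1992). *For $0\le\beta<\frac12$ and $\epsilon\le1$, $\gamma(N_\beta\le\epsilon)\ge\exp(-C\epsilon^{-2/(1-2\beta)})$.*

**Lemma A.4** (triadic form of Ciesielski, 1960). *For $0<\beta<\frac12$,*
$$\|w\|_\beta\le C\max\Big(|w(1)|,\ \sup_{l,\,I\in\mathcal P_l}3^{-l(1/2-\beta)}|\zeta_I|\Big).$$

*Proof.* Suppose the maximum is one. Level $l$ of (3.1) is bounded by $C3^{-l\beta}$ and has Lipschitz constant at most $C3^{l(1-\beta)}$. Summing $\min(3^{-l\beta},|t-s|3^{l(1-\beta)})$ over $l$ gives $C|t-s|^\beta$. □

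**Lemma A.5** (Gaussian correlation; Royen, 2014). *For closed symmetric convex $\mathbb K,\mathbb L\subset\mathcal X$, $\gamma(\mathbb K\cap\mathbb L)\ge\gamma(\mathbb K)\gamma(\mathbb L)$.*

The finite-dimensional theorem extends to $\mathcal X$ because such sets are countable intersections of symmetric slabs.
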